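\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}

\begin{document}

\title{Unstable Symplectic Tori in Elliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq 2$ we construct a path of symplectic forms $\omega_s$ on the
elliptic surface $E(n)$ and infinitely many homologous tori which are
isotopic to $\omega_s$-symplectic surfaces exactly when $s>0$, although
their homology class has an $\omega_s$-symplectic representative for every
$s$. Thus the stability of symplectic surfaces up to isotopy, known for
$b_2^+=1$, fails for the K3 surface. This concerns the converse of the
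symplectic Thom conjecture, whose homological form we verify for K\"ahler
K3 surfaces and tori but do not settle in general.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the existence of symplectic surfaces for a prescribed
symplectic form. A connected symplectic surface $S$ in a closed symplectic
4-manifold $(X,\omega)$ satisfies
\begin{equation}\label{eq:necessary}
[\omega]\cdot[S]>0,\qquad 2g(S)-2=[S]^2+K_\omega\cdot[S].
\end{equation}
Problem 4.100 of \cite{K3} asks whether every connected smooth surface
satisfying \eqref{eq:necessary} is homologous to a connected symplectic
surface. A basic case is the stability problem: $S$ is symplectic for one
form, and the form is deformed so that $S$ keeps positive area. When
$b_2^+=1$, inflation shows that $S$ survives such a deformation, and that it
does so within its smooth isotopy class \cite{DL,DLW}. Our main result is
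that the latter statement is false for $b_2^+>1$.

Let $u\in H_2(E(n))$ be the fiber class, and let $v$ be the class of a rim
torus of the decomposition $E(n)=E(n-1)\#_fE(1)$, as specified in
Section~\ref{sec:neck}.

\begin{theorem}\label{thm:main}
For every $n\geq2$ there are a smooth path of symplectic forms $\omega_s$,
$|s|\le s_0$, on $E(n)$ and tori $T_k$, $k\geq0$, all representing the
primitive class $u+v$, with the following properties.
\begin{enumerate}
\item $[\omega_s]\cdot u=1$, $[\omega_s]\cdot v=s$, and $T_0$ is
$\omega_s$-symplectic for every $s$.
\item If $s>0$, every $T_k$ is isotopic to an $\omega_s$-symplectic torus.
\item If $k\geq1$ and $T_k$ is isotopic to an $\omega$-symplectic surface
for some symplectic form $\omega$ on $E(n)$, then
$([\omega]\cdot u)([\omega]\cdot v)>0$.
\item The tori $T_k$ lie in infinitely many isotopy classes.
\end{enumerate}
\end{theorem}

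The relative symplectic cone of an oriented surface is the set of classes of
those symplectic forms which restrict to positive area forms on it
\cite{DL}. Taking $s\le 0$ we obtain:

\begin{corollary}\label{cor:main}
For $n\geq2$ and $k\geq1$, the relative symplectic cone of $T_k\subset E(n)$
contains $[\omega_s]$ if and only if $s>0$. In particular, $T_k$ satisfies
\eqref{eq:necessary} for $\omega_0$ and can be isotoped to be symplectic for
forms arbitrarily $C^\infty$-close to $\omega_0$, but it is not isotopic to
a symplectic surface for any form cohomologous to $\omega_0$.
\end{corollary}

These tori are not counterexamples to Problem 4.100, because $T_0$ is
homologous to all of them, and we have not resolved that problem. They show
that a positive solution cannot proceed by isotoping the given surface, even
when that surface is symplectic for a nearby form. For the K3 surface the
contrast is complete, in view of the following statement. Its proof is an
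application of hyperk\"ahler rotation that is probably known to experts.

\begin{theorem}\label{thm:positive}
Let $\omega$ be a K\"ahler form on a K3 surface or on a complex
$2$-dimensional torus. Then every connected smooth surface satisfying
\eqref{eq:necessary} is homologous to a connected $\omega$-symplectic
surface.
\end{theorem}

Surfaces satisfying \eqref{eq:necessary} and not isotopic to symplectic ones
were first produced by the rim surgery of Fintushel and Stern \cite{FSrim}.
Their obstruction applies to all symplectic forms at once, whereas ours
depends on the cohomology class of the form. Homologous non-isotopic
symplectic tori of the form $S^1\times(\text{closed braid})$ appear in
\cite{FStori,EPK3,EPrational,Vidussi}. We use the technique of
\cite{EPK3,EPrational} of summing with $E(1)$ along such a torus and
recognizing the result as a link surgery manifold. The idea of comparing
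the Newton polytope of an Alexander polynomial with the class of a
symplectic form is due to McMullen and Taubes \cite{MT}.

The proof of Theorem~\ref{thm:main} occupies the next four sections. The
forms are constructed in Section~\ref{sec:neck} and the tori in
Section~\ref{sec:tori}. The relevant Alexander polynomials are computed in
Section~\ref{sec:alexander}, and the obstruction is derived in
Section~\ref{sec:sw}. Theorem~\ref{thm:positive} is proved in
Section~\ref{sec:positive}.

Isotopy always means smooth isotopy, and symplectic forms are assumed to
induce the complex orientation.

\section{A Neck in $E(n)$}\label{sec:neck}

Put $W_m=E(m)\setminus\nu f$, where $f$ is a regular fiber. We use the
following standard facts; see \cite[Chapter 3 and \S8.3]{GS}.
\begin{itemize}
\item $W_m$ is simply connected.
\item Every orientation-preserving diffeomorphism of $\partial W_1$ extends
over $W_1$.
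\item Every orientation-preserving diffeomorphism of $\partial W_m$ which
preserves the oriented fiber class extends over $W_m$.
\end{itemize}
Since $H^3(W_m,\partial W_m)\cong H_1(W_m)=0$, the restriction
\begin{equation}\label{eq:onto}
H^2(W_m)\longrightarrow H^2(\partial W_m)\quad\text{is onto.}
\end{equation}

Form the symplectic sum \cite{Gompf} of $E(n-1)$ and $E(1)$ along fibers of
area one. This gives a symplectic form $\omega_0$ on
\[
E(n)=W_{n-1}\cup(S^1\times M)\cup W_1,\qquad M=T^2\times I,
\]
where $I$ is a short interval. There are coordinates $\theta$ on $S^1$,
$(\xi,\zeta)$ on $T^2$ and $r$ on $I$, with all circles of length one, such
that
\[
\omega_0=d\theta\wedge d\xi+dr\wedge d\zeta\qquad\text{on }S^1\times M.
\]
The fibers are the $(\theta,\xi)$-tori. Let $a$ and $b$ be a $\xi$-circle
and a $\zeta$-circle in the middle torus of $M$, and set
\[
u=[S^1\times a],\qquad v=[S^1\times b].
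\]

\begin{lemma}\label{lem:forms}
The class $u+v$ is primitive. There are $s_0\in(0,1)$ and a smooth path of
symplectic forms $\omega_s$, $|s|\le s_0$, on $E(n)$ such that
\[
\omega_s=d\theta\wedge(d\xi+s\,d\zeta)+dr\wedge d\zeta
\qquad\text{on }S^1\times M.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:onto} and the Mayer--Vietoris sequence, every class in
$H^2(S^1\times M)$ extends over $E(n)$. An integral extension of
$[d\theta\wedge d\xi]$ takes the value $1$ on $u+v$. Represent an extension
of $[d\theta\wedge d\zeta]$ by a closed form $\eta$. After adding an exact
form we may assume that $\eta=d\theta\wedge d\zeta$ on $S^1\times M$. The
forms $\omega_s=\omega_0+s\eta$ are nondegenerate for small $|s|$.
\end{proof}

Identify $M$, preserving orientations, with the exterior of an oriented Hopf
link $A\cup B\subset S^3$. We do this so that $a$ and $b$ are the meridians
of $A$ and $B$, and $W_{n-1}$ is attached at the boundary component
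surrounding $A$.

\section{A Family of Homologous Tori}\label{sec:tori}

The circles $a$ and $b$ meet in one point, which we take to be
$\xi=\zeta=0$. Near this point use the coordinates
$h=\xi+\zeta$, $w=\xi-\zeta$ and $r$. In a small box $|h|\le\epsilon$ the
two circles are the strands $w=h$ and $w=-h$, and both are oriented by
increasing $h$.

\begin{definition}
For $j\in\zz$, let $C_j\subset M$ be obtained from $a\cup b$ by replacing
these two strands with the $2$-strand braid $\sigma^j$, drawn with $h$
strictly increasing along both strands. Here $\sigma$ is a positive
crossing.
\end{definition}

If $j$ is even, $C_j$ is a knot homologous to $a+b$. The knot $C_0$ is the
oriented smoothing of $a\cup b$, and we take it to be a straight closed
curve of direction $(1,1)$. If $j$ is odd, $C_j$ has two components. The
links $C_1$ and $C_{-1}$ are obtained by pushing $a$ and $b$ to different
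levels of $I$, in the two possible orders. For $k\ge0$ we set
\[
T_k=S^1\times C_{2k}\subset E(n).
\]
This torus represents $u+v$ and has trivial normal bundle.

\begin{lemma}\label{lem:symplectic}
The torus $T_0$ is $\omega_s$-symplectic for all $|s|\le s_0$. If $s>0$,
every $T_k$ is isotopic to an $\omega_s$-symplectic torus.
\end{lemma}

\begin{proof}
Put $\alpha_s=d\xi+s\,d\zeta$. For a curve $C\subset M$, the form
$dr\wedge d\zeta$ vanishes on $S^1\times C$. Hence $S^1\times C$ is
$\omega_s$-symplectic as soon as $\alpha_s$ is positive along $C$. On the
direction $(1,1)$ of $C_0$ the form $\alpha_s$ has the value $1+s>0$.

If $s>0$, then $\alpha_s$ is positive along both $a$ and $b$. Repeat the
construction of $C_{2k}$ with the coordinates $h_s=\xi+s\zeta$ and
$w_s=\xi-s\zeta$ in place of $h$ and $w$. Since $dh_s=\alpha_s$, the form
$\alpha_s$ is positive along the resulting knot. This knot can be chosen to
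vary smoothly with $s\in(0,1]$, and for $s=1$ it is $C_{2k}$.
\end{proof}

\section{Alexander Polynomials}\label{sec:alexander}

Let $L_j=A\cup B\cup C_j\subset S^3$, and let $\nabla_j(x,y,t)$ be its
Conway potential function \cite{Hartley}. The variables $x$ and $y$ belong
to $A$ and $B$, and every component of $C_j$ has the variable $t$. For even
$j$ we have
\[
\nabla_j(x,y,t)=\pm\Delta_{L_j}(x^2,y^2,t^2),
\]
where $\Delta$ is the symmetrized multivariable Alexander polynomial.

\begin{lemma}\label{lem:alexander}
Every monomial of $\nabla_j$ has the form $x^{\pm1}y^{\pm1}t^l$. For
$k\geq1$, the coefficients of $xy^{-1}$ and of $x^{-1}y$ in $\nabla_{2k}$
are both equal to
\[
\pm\bigl(t^{2k-1}-t^{2k-3}+\cdots-t^{1-2k}\bigr),
\]
a Laurent polynomial with $2k$ terms.
\end{lemma}

\begin{proof}
The skein relation at a crossing of the braid gives
\begin{equation}\label{eq:skein}
\nabla_{j+1}-\nabla_{j-1}=(t-t^{-1})\nabla_j .
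\end{equation}
So it suffices to know two consecutive terms.

Up to orientations, $L_0$ consists of three fibers of a Hopf fibration. Its
exterior is the product of a circle and a pair of pants, and the circle has
linking number $1$ with $A$ and with $B$. Therefore
\[
\nabla_0=\pm\bigl(xyt^{e}-x^{-1}y^{-1}t^{-e}\bigr)
\qquad\text{for some }e\in\{1,-1\}.
\]

Choose $\varepsilon\in\{1,-1\}$ so that in $C_\varepsilon$ the circle $a$ is
pushed towards $A$ and the circle $b$ towards $B$. Then $L_\varepsilon$ is
the Hopf link with one meridian added to each component. The potential
function of a Hopf link is $\pm1$, and adding a meridian to a component with
variable $x$ multiplies it by $\pm(x-x^{-1})$. Thus
\[
\nabla_\varepsilon=\pm(x-x^{-1})(y-y^{-1}).
\]
The first assertion now follows from \eqref{eq:skein}.

Let $c_j(t)$ be the coefficient of $xy^{-1}$, or of $x^{-1}y$, in
$\nabla_j$. Then $c_0=0$ and $c_\varepsilon=\pm1$. The sequence
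\[
f_j=\frac{t^j-(-t)^{-j}}{t+t^{-1}}
\]
satisfies \eqref{eq:skein}, with $f_0=0$ and $f_1=f_{-1}=1$. Hence
$c_j=\pm f_j$ for all $j$, and $f_{2k}$ is the displayed polynomial.
\end{proof}

\section{The Obstruction: Seiberg--Witten Invariants}\label{sec:sw}

Let $N_k$ be the exterior of $L_{2k}$ in $S^3$. The fiber sum of $E(n)$ and
$E(1)$ along $T_k$ and $f$ is
\[
Z_k=(S^1\times N_k)\cup W_{n-1}\cup W_1\cup W_1 .
\]
By the extension properties recalled in Section~\ref{sec:neck}, $Z_k$ does
not depend on how the last copy of $W_1$ is glued in, and it is the link
surgery manifold of \cite{FSknots} associated with $L_{2k}$ and the pieces
$E(n-1)$, $E(1)$, $E(1)$. It is simply connected and has $b_2^+=2n+1$.

Let $\hat u,\hat v,\hat\tau\in H_2(Z_k)$ be the classes of $S^1$ times the
meridians of $A$, $B$ and $C_{2k}$. Write $x,y,t$ for the corresponding
elements of the group ring $\zz[H_2(Z_k)]$. We identify $H_2$ with $H^2$ by
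Poincar\'e duality.

\begin{lemma}\label{lem:sw}
The classes $\hat u,\hat v,\hat\tau$ are linearly independent, and
\begin{equation}\label{eq:sw}
SW_{Z_k}=\pm(x-x^{-1})^{n-2}\,\nabla_{2k}(x,y,t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:onto}, the class $[d\theta]\cup\phi$ extends over $Z_k$ for
every $\phi\in H^1(N_k)$. Taking for $\phi$ the linking numbers with the
three components gives classes dual to $\hat u,\hat v,\hat\tau$.

The link surgery formula of Fintushel and Stern \cite[\S3]{FSknots} applies
to a link $L$ with at least two components and to pieces $X_i$ which are
elliptic surfaces $E(m_i)$. It states that the Seiberg--Witten invariant is
\[
\pm\Delta_L(x_1^2,x_2^2,\dots)\prod_i SW_{X_i\#_fE(1)},
\]
where $x_i$ is the fiber class of $X_i$, identified with $S^1$ times the
$i$-th meridian. Since $SW_{E(m)}=(x-x^{-1})^{m-2}$ for $m\geq2$, this is
\eqref{eq:sw}.
\end{proof}

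We also need the following theorem of Taubes \cite{Taubes1,Taubes2}. On a
closed symplectic 4-manifold $(Z,\Omega)$ with $b_2^+>1$, the canonical
class $K$ is a basic class, and every other basic class $\kappa$ satisfies
$\kappa\cdot[\Omega]<K\cdot[\Omega]$. In particular, exactly one basic class
has maximal area.

\begin{theorem}\label{thm:obstruction}
Let $k\geq1$, and suppose that $T_k$ is isotopic to an $\omega$-symplectic
surface. Then $p=[\omega]\cdot u$ and $q=[\omega]\cdot v$ satisfy $pq>0$.
\end{theorem}

\begin{proof}
Pulling $\omega$ back by an ambient isotopy does not change its cohomology
class, so we may assume that $T_k$ itself is symplectic. Scale a symplectic
form on $E(1)$ so that a fiber has the same area as $T_k$. The symplectic
sum gives a form $\Omega$ on $Z_k$ which agrees with $\omega$ outside a
small neighborhood of $T_k$.

The classes $\hat u,\hat v,\hat\tau$ are represented by tori outside that
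neighborhood. In $E(n)$ these tori represent $u$, $v$ and $0$, because the
third bounds the product of $S^1$ with a meridian disk. Consequently
\[
[\Omega]\cdot\hat u=p,\qquad[\Omega]\cdot\hat v=q,\qquad
[\Omega]\cdot\hat\tau=0,
\]
and the monomial $x^iy^jt^l$ has area $ip+jq$.

For a nonzero Laurent polynomial $P$ in $x,y,t$, let $P^{\rm top}$ be the
sum of its terms of maximal area. The Laurent polynomial ring is a domain,
so $(PQ)^{\rm top}=P^{\rm top}Q^{\rm top}$. A product of Laurent polynomials
has a single term only if each factor does. By Taubes' theorem and
Lemma~\ref{lem:sw}, $\nabla_{2k}^{\rm top}$ therefore has a single term.

Suppose that $pq\le0$, so that $|p-q|\geq|p+q|$. By
Lemma~\ref{lem:alexander}, the maximal area of a monomial of $\nabla_{2k}$
is then $|p-q|$. It is attained by all the monomials $xy^{-1}t^l$, or by all
the monomials $x^{-1}yt^l$, that occur in $\nabla_{2k}$. There are
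$2k\geq2$ of these, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor:infinite}
The tori $T_k$ lie in infinitely many isotopy classes.
\end{corollary}

\begin{proof}
The diffeomorphism type of $Z_k$ depends only on the isotopy class of $T_k$.
By Lemmas~\ref{lem:alexander} and~\ref{lem:sw}, the coefficient of
$x^{n-1}y^{-1}$ in $SW_{Z_k}$ has $2k$ terms. So $Z_k$ has at least $2k$
basic classes.
\end{proof}

Together with Lemmas~\ref{lem:forms} and~\ref{lem:symplectic}, this proves
Theorem~\ref{thm:main}. For Corollary~\ref{cor:main} it remains to note that
$T_k$ has the same genus and homology class as $T_0$, so it satisfies
\eqref{eq:necessary} for every $\omega_s$.

\section{Homology Classes in K3 Surfaces and Tori}\label{sec:positive}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $c$ be the class of the given surface, and write $c=mc_0$ with $c_0$
primitive and $m>0$. Since $K_\omega=0$, condition \eqref{eq:necessary}
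gives $c^2\geq-2$. In a torus $c^2\geq0$, since every sphere is
null-homologous.

By Yau's theorem and Moser's argument, we may assume after an isotopy that
$\omega$ is the K\"ahler form of a hyperk\"ahler metric. The self-dual part
$c^+$ of $c$ is nonzero, since $[\omega]\cdot c^+=[\omega]\cdot c>0$. It is
a positive multiple of the class of the K\"ahler form $\omega_J$ of some
complex structure $J$ in the twistor sphere, and $c$ has type $(1,1)$ for
$J$. Write
\[
\omega=\lambda\,\omega_J+\omega',
\]
where $\omega'$ is a parallel self-dual form orthogonal to $\omega_J$. Then
$\lambda>0$ and $\omega'$ is $J$-anti-invariant, so $\omega$ tames $J$.

Taming is an open condition. By the local Torelli theorem we may therefore
deform $J$ slightly, keeping $c$ of type $(1,1)$, so that $\omega$ still
tames $J$ and the N\'eron--Severi group is $\zz c_0$. Every smooth complex
curve is now $\omega$-symplectic. Since complex curves have positive area,
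every irreducible curve represents a positive multiple of $c_0$. In
particular, every curve in the class $c_0$ is reduced and irreducible. We
distinguish three cases.

If $c^2=-2$, the surface is a K3 surface and $c=c_0$. By Riemann--Roch one
of $\pm c$ is effective, and by positivity of area it is $c$. An irreducible
curve of arithmetic genus zero is a smooth sphere.

If $c^2>0$, the class $c$ is ample. On a K3 surface of Picard number one, an
ample linear system has no base points \cite{SD}, so its general member is
smooth. An abelian surface of Picard number one is not a product of elliptic
curves. On it, a principal polarization is represented by a smooth curve of
genus two, and the general member of any other ample linear system is smooth
\cite[\S10.1 and Corollary 11.8.2]{BL}. In all cases the curve is connected,
being ample.

If $c^2=0$, we first represent $c_0$ by a symplectic torus. On a K3 surface
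Riemann--Roch gives $h^0(c_0)\geq2$. Distinct members of this linear system
are irreducible, hence disjoint, so its general member is a smooth elliptic
curve. In a torus, a primitive class of square zero in $\Lambda^2\zz^4$ is
decomposable, so it is the class of a linear subtorus. This subtorus is
symplectic, because $\omega$ is constant and has positive area on it.

Finally, the symplectic torus just found has a neighborhood $T^2\times D^2$
with a product form. For small $\rho>0$, the map
\[
(\theta,\xi)\longmapsto\bigl(\theta,\;m\xi,\;\rho e^{2\pi i\xi}\bigr)
\]
embeds a connected symplectic torus in it, as in \cite{FStori}. This torus
represents $mc_0=c$.
\end{proof}

\end{document}
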